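\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Subquadratic growth for circle diffeomorphisms]
{A short proof of subquadratic growth for circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem that the derivatives of the
iterates of a $C^2$ circle diffeomorphism without periodic points grow like
$o(n^2)$. It uses only Denjoy's theorem and elementary estimates. We also
simplify, and slightly sharpen, the construction showing that this rate is
optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\noindent
The \emph{growth sequence} of a diffeomorphism $f$ of $S^1=\R/\Z$ is
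\[
\Gamma_n(f)=\max\{\norm{Df^n},\norm{Df^{-n}}\},\qquad n\ge1,
\]
where $\norm{\cdot}$ is the supremum norm.

For $C^2$-diffeomorphisms of the interval, Polterovich and Sodin \cite{PS}
showed that this sequence is either exponential or $O(n^2)$; see \cite{B},
\cite{DN} for finer results. Circle diffeomorphisms without periodic points
were treated by Watanabe \cite{W}. We give new proofs of both theorems of
that paper.

\begin{thm}
If $f$ is a $C^2$-diffeomorphism of $S^1$ with no periodic point, then
$\Gamma_n(f)/n^2\to0$ as $n\to\infty$.
\end{thm}

\begin{thm}
Let $\theta_n>0$ increase to infinity, with $\theta_n=o(n^2)$. Then some
analytic diffeomorphism $f$ of $S^1$ with no periodic point satisfies
\[
\limsup_{n\to\infty}\frac{\Gamma_n(f)}{\theta_n}=1.
\]
\end{thm}

In \cite{W} the upper limit in Theorem 2 is placed in $[1-\varepsilon,1]$,
for any given $\varepsilon>0$.

The proof of Theorem 1 in \cite{W} quotes the estimates of Katznelson and
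Ornstein \cite{KO}, applies the growth lemma of \cite{PS} to every
closest-return iterate $f^{q_m}$, and multiplies the resulting bounds over
all scales. Our proof, which is complete in Sections 2 and 3, needs none of
these three steps. We maximize one weighted version of $\norm{Df^n}$ over
all $n$, and examine only the scale at which the maximum occurs. The
smallness needed there comes from a short positivity argument (Lemma 2).

Several of the ideas are borrowed. Estimating second differences of
$\log\norm{Df^n}$ and comparing with a logarithm is the method of \cite{PS},
and taking these differences with step $q_m$ is due to \cite{W}. Lemma 2 is a
dual form of the uniqueness of the $1$-automorphic measure, due to Douady and
Yoccoz \cite{DY}, and its last assertion is essentially one of the estimates
of \cite{KO}. Navas and Triestino \cite{NT} used that uniqueness to improve
the Denjoy--Koksma inequality. We prove the lemma directly.

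For Theorem 2 we keep Watanabe's plan of increasing a partial quotient until
the growth first exceeds $\theta_n$. An explicit perturbation replaces the
complex dynamics used in \cite{W}, and a monotonicity argument replaces the
counting argument adapted there from \'Swi\c{a}tek \cite{Sw}. No
linearization theorem is quoted.

\section{Preliminaries}
\noindent
Let $f$ be a $C^2$-diffeomorphism of $S^1$ with no periodic point. It
preserves orientation, and we use the same letter for its lift to $\R$ with
rotation number $\alpha=\rho(f)\in(0,1)$. Functions on $S^1$ are regarded as
$1$-periodic functions on $\R$. By Denjoy's theorem there is an increasing
homeomorphism $h$ of $\R$ with
\[
h(x+1)=h(x)+1,\qquad h\circ f=h+\alpha .
\]
Let $p_m/q_m$ be the convergents of $\alpha=[a_1,a_2,\dots]$, starting from
$p_{-1}=q_0=1$, $q_{-1}=p_0=0$. They are in lowest terms, and
\[
d_m:=|q_m\alpha-p_m|<1/q_{m+1}.
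\]
See \cite[Chapter I]{MS} for these facts. The letters $C,c$ denote positive
constants which depend only on $f$ and may change from line to line. We write
$A\asymp B$ for $cB\le A\le CB$.

Put $\eta=D\log Df$. For $\psi\in C(S^1)$ put $T\psi=(\psi\circ f)\,Df$. Then
\[
T^i\psi=(\psi\circ f^i)\,Df^i,\qquad
\int_0^1T\psi=\int_0^1\psi,\qquad
D\log Df^n=\sum_{0\le i<n}T^i\eta .
\]
Finally set
\[
S_m=\sum_{0\le i<q_m}Df^i,\qquad
K_m(x)=\{y:|h(y)-h(x)|\le 1/q_m\},
\]
and let $w_m=\max_x|K_m(x)|$, where $|\cdot|$ is length. We have
$f^iK_m(x)=K_m(f^ix)$, and $w_m\to0$ because $h^{-1}$ is uniformly
continuous.

The first lemma is the usual control of distortion.

\begin{lem}
Let $K=K_m(x)$ and $0\le j\le q_m$.

$(1)$ The intervals $f^iK$, $0\le i<q_m$, projected to $S^1$, cover each point
at least once and at most three times. Hence
\[
1\le\int_KS_m\le3,\qquad \int_K|D\log Df^j|\le3\norm{\eta}.
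\]

$(2)$ For $y\in K$ we have $S_m(y)\asymp1/|K|$ and
$Df^j(y)/S_m(y)\asymp|f^jK|$.
\end{lem}

\begin{proof}
Write $p/q=p_m/q_m$ and suppose $\alpha>p/q$, the other case being symmetric.
For $0\le i<q$ we have $0\le i\alpha-ip/q<1/q$. So every cell
$[k/q,(k+1)/q)$, $k\in\Z$, contains exactly one of the numbers $i\alpha+l$
with $0\le i<q$, $l\in\Z$. Now $z\in f^iK+l$ if and only if
$i\alpha+l\in h(z)-h(K)$. This is a closed interval of length $2/q$, so it
contains a cell and meets at most three. The integral bounds follow from
$\int_KS_m=\sum_{i<q}|f^iK|$ and $|D\log Df^j|\le\norm{\eta}S_m$.

By (1) and the mean value theorem, $Df^j(y)\asymp|f^jK|/|K|$. Summing over
$j<q$ gives $S_m(y)\asymp1/|K|$, and (2) follows.
\end{proof}

\begin{lem}
For every $\psi\in C(S^1)$, the weighted averages
\[
W_m\psi=\frac1{S_m}\sum_{0\le i<q_m}T^i\psi
\]
converge uniformly to $\int_0^1\psi$. In particular, since $\int_0^1\eta=0$,
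\[
\varepsilon_m:=\norm{(D\log Df^{q_m})/S_m}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $L(\psi)=\liminf_m\min W_m\psi$. This is finite, and
$L(\psi-s)=L(\psi)-s$ for constants $s$. Lemma 1 gives two more properties.

(a) \emph{If $\psi\ge0$, then $L(\psi)\ge c\int_0^1\psi$.} Indeed, with
$K=K_m(x)$,
\[
W_m\psi(x)\ge c\sum_{i<q_m}\psi(f^ix)\,|f^iK|
\ge c\int_0^1\psi-o(1)
\]
uniformly in $x$, because the intervals $f^iK$ cover the circle between one
and three times and have length at most $w_m$.

(b) \emph{$L(\psi+Tu-u)=L(\psi)$ for all $u\in C(S^1)$.} Indeed,
\[
|W_m(Tu-u)|=|T^{q_m}u-u|/S_m\le Cw_m\norm{u}\longrightarrow0 .
\]

Now let $s<L(\psi)$. For some $m$ we have $W_m(\psi-s)\ge0$, that is,
\[
\chi:=\frac1{q_m}\sum_{i<q_m}T^i(\psi-s)\ge0 .
\]
The function $\chi$ differs from $\psi-s$ by a function of the form $Tu-u$,
and has the same integral. By (b) and (a),
\[
L(\psi)-s=L(\chi)\ge c\Bigl(\int_0^1\psi-s\Bigr).
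\]
Letting $s\uparrow L(\psi)$ we get $L(\psi)\ge\int_0^1\psi$. Apply this to
$\psi$ and to $-\psi$.
\end{proof}

\section{Proof of Theorem 1}
\noindent
Put $\gamma_n=\norm{Df^n}$. Since $f^{-1}$ satisfies the same hypotheses as
$f$, it is enough to show that $\gamma_n=o(n^2)$.

\begin{lem}
Let $q=q_m<n\le q_{m+1}$, and write $n=kq+r$ with $1\le r\le q$. Then
\[
\log\frac{\gamma_n^2}{\gamma_{n-q}\,\gamma_{n+q}}
\le C\varepsilon_m\frac{\gamma_r}{\gamma_n}.
\]
\end{lem}

\begin{proof}
Choose $x$ with $Df^n(x)=\gamma_n$. Let $g=f^q-p_m$ and $K=K_m(x)$, and let
$I$ be the interval between $g^{-1}x$ and $x$. Since $k\ge1$ and
$kd_m<k/n<1/q$, the adjacent intervals $I,gI,\dots,g^kI$ lie in $K$. So the
oscillation of $\log Dg^k$ on $I$ is at most $\int_K|D\log Dg|\le3\norm{\eta}$.
Together with $\gamma_n\le\gamma_rDg^k(x)$, this gives
\[
\frac{|I|}{|K|}\le\frac{|I|}{|g^kI|}\le\frac{C}{Dg^k(x)}
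\le C\frac{\gamma_r}{\gamma_n}.
\]
Evaluating $Df^{n-q}$ at $gx$ and $Df^{n+q}$ at $g^{-1}x$, we find
\[
\gamma_{n-q}\ge\gamma_n/Dg(x),\qquad
\gamma_{n+q}\ge\gamma_n\,Dg(g^{-1}x).
\]
Hence, by Lemma 1 (2),
\[
\log\frac{\gamma_n^2}{\gamma_{n-q}\,\gamma_{n+q}}
\le\int_I|D\log Dg|\le\varepsilon_m\int_IS_m
\le C\varepsilon_m\frac{|I|}{|K|}. \qedhere
\]
\end{proof}

The function $\log Df^{q_m}$ has a zero, so
$\log\gamma_{q_m}\le\varepsilon_m\int_0^1S_m=\varepsilon_mq_m$. As
$\log\gamma_n$ is subadditive, it follows that $\gamma_n=e^{o(n)}$. Thus for
$b\ge0$ and $\tau>0$ the maximum
\[
M(b,\tau)=\max_{n\ge1}\frac{\gamma_n\,e^{-\tau n}}{(n+b)^2}
\]
exists. Suppose that it is attained at $n\ge2$, and take $m,q,r$ as in
Lemma 3. Comparing $n$ with $n\pm q$, and using the definition of
$M(0,\tau)$ to bound $\gamma_r$, we obtain
\begin{gather*}
\log\frac{\gamma_n^2}{\gamma_{n-q}\,\gamma_{n+q}}
\ge-2\log\Bigl(1-\frac{q^2}{(n+b)^2}\Bigr)\ge\frac{2q^2}{(n+b)^2},\\
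\frac{\gamma_r}{\gamma_n}\le\frac{M(0,\tau)}{M(b,\tau)}\cdot\frac{q^2}{(n+b)^2}.
\end{gather*}
So Lemma 3 gives $M(b,\tau)\le C\varepsilon_mM(0,\tau)$.

Let $\delta>0$. By Lemma 2 there is $N\ge1$, independent of $b$ and $\tau$,
such that $C\varepsilon_m\le\delta$ if $n>N$. Put
$B_\delta=\max_{n\le N}\gamma_n$. Wherever the maximum is attained, we have
\[
M(b,\tau)\le\max\Bigl\{\delta M(0,\tau),\ \frac{B_\delta}{(1+b)^2}\Bigr\}.
\]
Taking $\delta=1/2$ and $b=0$ shows that $M(0,\tau)\le B_{1/2}$ for all
$\tau$. For arbitrary $\delta$ we can therefore choose $b$ so large that
$M(b,\tau)\le\delta B_{1/2}$ for all $\tau$. Letting $\tau\to0$ gives
\[
\gamma_n\le\delta B_{1/2}\,(n+b)^2\qquad\text{for all }n\ge1 .
\]
Since $\delta$ is arbitrary, $\gamma_n=o(n^2)$. \qed

\section{Proof of Theorem 2}
\noindent
We shall use that $\log\Gamma_n(f)=\norm{\log Df^n}$ when $f$ preserves
orientation. In the next two lemmas $f$ is as in Section 2, and of class
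$C^3$. The first is a known estimate, going back to Herman \cite{H} and
Yoccoz \cite{Y}. For completeness we prove it, by Yoccoz's method.

\begin{lem}
There is $\lambda\in(0,1)$ such that, for all $m$ and $0\le j\le q_m$,
\[
|D\log Df^j|\le C\lambda^mS_m,\qquad \log\Gamma_{q_m}(f)\le C\lambda^m .
\]
\end{lem}

\begin{proof}
Write $q=q_m$, $N_j=D\log Df^j$ and
$\delta_m=\max_{j\le q}\norm{N_j/S_m}\le\norm{\eta}$. By Lemma 1, for any
$x$ and $z$ we can write $x\equiv f^iy\pmod1$ with $y\in K_m(z)$, $0\le i<q$.

First take $z$ with $Df^q(z)=1$. Then
\[
\log Df^q(x)=\log Df^q(y)+\bigl[\log Df^i(f^qy-p_m)-\log Df^i(y)\bigr].
\]
Since $f^qy-p_m\in K_m(y)$, both terms have modulus at most $3\delta_m$. So
$\log\Gamma_q(f)\le6\delta_m$, and in particular $Df^q\asymp1$. It remains to
show that $\delta_m$ decays exponentially.

Let $\sigma=D\eta-\eta^2/2$ be the Schwarzian derivative of $f$. For $j\le q$,
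the chain rule and Lemma 1 (2) give
\[
\bigl|DN_j-N_j^2/2\bigr|=\Bigl|\sum_{i<j}(\sigma\circ f^i)(Df^i)^2\Bigr|
\le Cw_mS_m^2 .
\]
Evaluating at a maximum of $|N_j|$, we get
$\norm{N_j}\le Cw_m^{1/2}\norm{S_m}$. This extends to $j\le2q$, because
$N_{q+j}=N_q+(N_j\circ f^q)Df^q$. Now take for $z$ a maximum point of $S_m$,
so that $\norm{S_m}\asymp S_m(y)$. For $j\le q$, Lemma 1 (2) gives
\[
|N_j(x)|=\frac{|N_{i+j}(y)-N_i(y)|}{Df^i(y)}
\le Cw_m^{1/2}\frac{S_m(y)}{Df^i(y)}
\asymp\frac{w_m^{1/2}}{|K_m(x)|}\asymp w_m^{1/2}S_m(x).
\]
Thus $\delta_m\le Cw_m^{1/2}$.

Finally, let $v(s)$ be the largest length of an interval $J$ with $|h(J)|=s$.
If $|h(J)|=d_{m+2}$, then $f^{q_{m+2}}J-p_{m+2}$ is adjacent to $J$ and has
length at least $c|J|$. As $d_m>2d_{m+2}$, we get
$v(d_m)\ge(1+c)v(d_{m+2})$. As $d_{m-1}>1/(2q_m)$, we have
$w_m=v(2/q_m)\le4v(d_{m-1})$ for $m\ge1$. So $w_m$ decays exponentially.
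\end{proof}

\begin{lem}
Let $P,Q$ be integers with $1\le Q\le q_m$ and $|Q\alpha-P|\le2/q_m$. Let
$g=f+u$, where $u$ is a constant. Suppose that $u\ge0$ and $g^Q\le\id+P$, or
that $u\le0$ and $g^Q\ge\id+P$. Then
\[
|\log\Gamma_n(g)-\log\Gamma_n(f)|\le C\lambda^m\qquad(1\le n\le Q).
\]
\end{lem}

\begin{proof}
We treat the first case, the second being symmetric. Fix $x$ and put
$y_i=f^{-i}g^ix$. Then
\[
x=y_0\le y_1\le\dots\le y_Q\le f^{-Q}x+P .
\]
So $h(y_Q)-h(x)\le P-Q\alpha\le2/q_m$, and $[x,y_Q]$ lies in some $K_m(z)$.
Since $Dg=Df$ and $g^ix=f^iy_i$,
\[
\log Dg^n(x)-\log Df^n(x)=\sum_{i<n}\int_x^{y_i}T^i\eta
=\sum_{j=1}^{n-1}\int_{y_{j-1}}^{y_j}(N_n-N_j),
\]
with $N_j=D\log Df^j$ as before. By Lemmas 4 and 1, the modulus of this sum
is at most $C\lambda^m\int_{K_m(z)}S_m\le3C\lambda^m$.
\end{proof}

Let $F$ be a lift of an orientation-preserving diffeomorphism of $S^1$. Recall
that $t\mapsto\rho(F+t)$ is a continuous nondecreasing map of $\R$ onto $\R$,
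and that $\rho(F+t)=p/q$ exactly when $(F+t)^q-\id-p$ has a zero. The
parameters with rotation number $p/q$ thus form an interval
$[t_-(p/q),t_+(p/q)]$. Its endpoints are characterized by
\[
\max\bigl((F+t_-)^q-\id-p\bigr)=0,\qquad
\min\bigl((F+t_+)^q-\id-p\bigr)=0,
\]
and they depend continuously on $F$ in the uniform norm.

\begin{lem}
There is an analytic $F$ such that, for every reduced fraction $p/q$ and each
sign, $\Gamma_n(F+t_\pm(p/q))>\theta_n$ for some $n\ge q$.
\end{lem}

\begin{proof}
Consider the Banach space of bounded holomorphic $1$-periodic functions on
$\{|\operatorname{Im}z|<1\}$ which are real on $\R$. Let $F=\id+\varphi$, with
$\varphi$ in its open unit ball; by Cauchy's estimate $DF>0$ on $\R$. For a
fixed fraction and sign, the required condition on $\varphi$ is open. By
Baire's theorem it suffices to show that it is dense. We treat $t_+$; for
$t_-$, conjugate by $x\mapsto-x$.

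Put $H=F+t_+$. Then $H^q\ge\id+p$, with equality at some point $x_0$. Let
\[
\omega(x)=\prod_{0\le i<q}\sin^2\pi(x-H^ix_0).
\]
This function is nonnegative and vanishes on the orbit of $x_0$, and its zero
at $x_0$ is exactly double. For small $s>0$ the map $G=(H+s\omega)^q-p$ fixes
$x_0$ and satisfies
\[
G\ge H^{q-1}\circ(H+s\omega)-p\ge\id+s\,(\min DH^{q-1})\,\omega .
\]
So replacing $\varphi$ by $\varphi+s\omega$ does not change $t_+$, and
\[
G(x)=x+\beta(x-x_0)^2+O(|x-x_0|^3)\quad\text{with }\beta>0 .
\]
Take $y_0$ slightly to the right of $x_0$ and put $y_k=G^{-k}y_0$. Then
$y_k\downarrow x_0$ and $(y_{k+1}-x_0)^{-1}-(y_k-x_0)^{-1}\to\beta$. Hence
$y_k-x_0\sim1/(\beta k)$ and $y_k-y_{k+1}\sim1/(\beta k^2)$. Therefore
\[
\Gamma_{kq}(H+s\omega)\ge\frac{y_0-y_1}{y_k-y_{k+1}}\sim(y_0-y_1)\beta k^2,
\]
which exceeds $\theta_{kq}$ for large $k$.
\end{proof}

\noindent
{\it Proof of Theorem 2.}
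Fix $F$ as in Lemma 6, and write $\Gamma_n^*=\max_{1\le j\le n}\Gamma_j$. We
choose the partial quotients of a rotation number one at a time. Suppose that
$a_1,\dots,a_m$ are known, where $m\ge0$. For $a\ge1$ put
\[
P_a=ap_m+p_{m-1},\qquad Q_a=aq_m+q_{m-1}.
\]
Let $g_a=F+t_-(P_a/Q_a)$ if $m$ is even, and $g_a=F+t_+(P_a/Q_a)$ if $m$ is
odd. Define $a_{m+1}$ as the least $a\ge1$ such that
\begin{equation}\label{test}
\Gamma_n^*(g_a)>\theta_n\quad\text{for some }n\in[q_m,Q_a].
\end{equation}
Such an $a$ exists by Lemma 6. Indeed, as $a\to\infty$ the fractions $P_a/Q_a$
tend to $p_m/q_m$ from one side, so $g_a$ tends to one of the maps
$F+t_\pm(p_m/q_m)$.

Let $\alpha=[a_1,a_2,\dots]$, and let $f=F+t$ have rotation number $\alpha$.
This map is analytic and has no periodic point on $S^1$.

At step $m$, let $a\ge1$ be $a_{m+1}$ or $a_{m+1}-1$. Then
\[
Q_a\le q_{m+1},\qquad |Q_a\alpha-P_a|\le d_m+d_{m+1}<2/q_{m+1}.
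\]
Also $\alpha<P_a/Q_a$ for even $m$, and $\alpha>P_a/Q_a$ for odd $m$. So
Lemma 5, with index $m+1$, applies to $g_a$. By Lemmas 4 and 5 there is a
summable sequence $\kappa_m=C\lambda^m$ such that
\begin{gather}
|\log\Gamma_n^*(g_a)-\log\Gamma_n^*(f)|\le\kappa_m
\qquad(n\le Q_a),\label{compare}\\
\Gamma_{n+q_m}^*(f)\le\Gamma_{q_m}(f)\,\Gamma_n^*(f)
\le e^{\kappa_m}\Gamma_n^*(f)\qquad(n\ge q_m).\label{step}
\end{gather}
Put
\[
R_m=\max_{q_m\le n\le q_{m+1}}\Gamma_n^*(f)/\theta_n .
\]

\noindent
{\bf Lower bound.} By \eqref{test} and \eqref{compare} with $a=a_{m+1}$, we
have $R_m\ge e^{-\kappa_m}$ for every $m$.

\medskip
\noindent
{\bf Upper bound.} If $a_{m+1}\ge2$, then \eqref{test} fails for
$a=a_{m+1}-1$. By \eqref{compare}, $\Gamma_n^*(f)\le e^{\kappa_m}\theta_n$ for
$q_m\le n\le q_{m+1}-q_m$. Using \eqref{step} with $n=q_{m+1}-q_m$ and the
monotonicity of $\theta_n$, we get $R_m\le e^{2\kappa_m}$.

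If $a_{m+1}=1$ and $m\ge1$, then $q_{m+1}\le2q_m$. So \eqref{step} gives
$\Gamma^*_{q_{m+1}}(f)\le e^{\kappa_m}\Gamma^*_{q_m}(f)$, and hence
$R_m\le e^{\kappa_m}R_{m-1}$. If this case occurred for all large $m$, then
$\Gamma_n^*(f)$ would be bounded and $R_m$ would tend to $0$, contrary to the
lower bound.

Consequently the last index $l\le m$ with $a_{l+1}\ge2$ tends to infinity with
$m$, and
\[
\log R_m\le2\sum_{j\ge l}\kappa_j\longrightarrow0 .
\]
Thus $R_m\to1$, and $\limsup_n\Gamma_n^*(f)/\theta_n=1$. Since $\theta_n$
increases to infinity, $\Gamma_n(f)/\theta_n$ has the same upper limit. \qed

\end{document}
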